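# A short proof that the dual of $U(n)\ltimes\mathbb H_n$ is its space of admissible coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elloumi, Günther and Ludwig proved that the Kirillov–Lipsman bijection between the admissible coadjoint orbits of $U(n)\ltimes\mathbb H_n$ and its unitary dual is a homeomorphism. We give a short proof, for all $n\ge1$, which computes no limits of matrix coefficients or of orbits. Both topologies are generated by two real functions and by the conditions "contains a given $U(n)$-type". This follows from the fact that a continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.

## 1. Introduction

**Known results.** The orbit correspondence is a homeomorphism for simply connected nilpotent groups (Brown [Br]), exponential groups (Leptin–Ludwig [LL]), Euclidean motion groups (Elloumi–Ludwig [EL]) and certain other compact extensions of vector groups (Rahali [Ra]).

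For $G=U(n)\ltimes\mathbb H_n$, the correspondence is due to Lipsman [Li]. The dual topology for $n=1$ was determined by Elloumi [El]; see [RL] for $\mathbb T^n\ltimes\mathbb H_n$. Elloumi, Günther and Ludwig [EGL, Theorem 7.1] proved that the correspondence is a homeomorphism for every $n$.

Theirs is the only proof for general $n$ that I know. It lists the convergent sequences in each space, family by family, and compares the lists. It uses Baggett's theorem [Ba] for the representations that are trivial on the centre. Its hardest step constructs vectors with convergent matrix coefficients, using tensor product decompositions and Riemann sums that tend to Bessel integrals.

**What is new.** The homeomorphism theorem belongs to [EGL]. The contribution here is the proof, together with a uniform description of the topology (Theorem 1). We show that two properties determine this topology (§3), and we check them for the dual (§4) and for the orbit space (§5). Compactness replaces all the explicit constructions of limits, as well as Baggett's theorem. The list of convergent sequences becomes a corollary (§6).

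**What is used.** As in [EGL], we start from the Mackey–Lipsman parametrization of the two *sets*, which defines the map. Beyond standard analysis and linear algebra, we use Pieri's rule, Weyl's branching rule and one textbook property of arbitrary $C^*$-algebras. Each is stated where it is used. No result of [EGL] is used.

**Credit for ideas.** Controlling spherical functions by eigenvalues and compactness goes back to [BJRW] and [FR]. That method underlies the Benson–Ratcliff orbit models for Gelfand spectra; see [F+]. Those spectra are Hausdorff, whereas $\widehat G$ is not. It is well known that containing a given $K$-type is an open condition; see [AC, Lemma 2.1]. The sub-Laplacian also appears in [EGL]. Lemma 4 is the classical interlacing theorem with its converse (cf. [HJ, §4.3]), and we include the partial-fraction proof.

Throughout, "compact" does not include "Hausdorff".

## 2. Statement

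Let $K=U(n)$, $N=\mathbb H_n=\mathbb C^n\times\mathbb R$ and $\omega(z,w)=\operatorname{Im}(w^*z)$. The product in $G=K\ltimes N$ is
$$(A,z,t)(A',z',t')=\big(AA',\ z+Az',\ t+t'-\tfrac12\omega(z,Az')\big).$$

Let $P_n$ be the set of non-increasing integer $n$-tuples, with $P_0$ a point, and put $s(\lambda)=\sum_j\lambda_j$. Following the convention of [EGL], $\tau_\lambda$ is the irreducible representation of $K$ with extreme weight $\operatorname{diag}(e^{i\theta_j})\mapsto e^{-i\sum\lambda_j\theta_j}$. Thus the space $\mathcal P_m$ of homogeneous polynomials of degree $m$ on $\mathbb C^n$ carries $\tau_{(m,0,\dots,0)}$.

Both spaces are parametrized by
$$\Lambda=(P_n\times\mathbb R^\times)\ \sqcup\ (P_{n-1}\times\mathbb R_{>0})\ \sqcup\ P_n .$$

**Representations.** For $\alpha>0$, let $G$ act on the Fock space of entire functions in $L^2(\mathbb C^n,e^{-\alpha|w|^2/2}dw)$ by
$$\sigma_\alpha(A,z,t)f(w)=e^{i\alpha t-\frac\alpha4|z|^2-\frac\alpha2z^*w}\,f\big(A^{-1}(w+z)\big).$$
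For $\alpha<0$, let $\sigma_\alpha$ be the complex conjugate of $\sigma_{-\alpha}$. By Mackey's theory, $x\mapsto\pi_x$ is a bijection $\Lambda\to\widehat G$, where
$$\pi_{(\lambda,\alpha)}=\tau_\lambda\otimes\sigma_\alpha,\qquad 
\pi_{(\mu,r)}=\operatorname{Ind}_{U(n-1)\ltimes N}^{G}\big(\tau_\mu\otimes e^{-ir\operatorname{Re}z_n}\big),\qquad \pi_\lambda=\tau_\lambda .$$

**Orbits.** Identify $\mathfrak g^*$ with the set of triples $\ell=(X,u,\alpha)$, where $X$ is Hermitian, $u\in\mathbb C^n$ and $\alpha\in\mathbb R$, by
$$\ell(Z,w,t')=\operatorname{tr}(iXZ)+\omega(u,w)+\alpha t' .$$
The group law gives
$$\operatorname{Ad}(z,t)^{-1}(Z,w,t')=\big(Z,\ w+Zz,\ t'+\omega(z,w)+\tfrac12\omega(z,Zz)\big).$$
Since $\omega(u,Zz)=\frac i2\operatorname{tr}((uz^*+zu^*)Z)$, the coadjoint action is
$$\begin{aligned}A\cdot(X,u,\alpha)&=(AXA^*,\ Au,\ \alpha),\\ (z,t)\cdot(X,u,\alpha)&=\big(X+\tfrac12(uz^*+zu^*+\alpha zz^*),\ u+\alpha z,\ \alpha\big).\end{aligned}$$

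The admissible orbits are those through the points $(\operatorname{diag}\lambda,0,\alpha)$, $(\operatorname{diag}(\mu,0),re_n,0)$ and $(\operatorname{diag}\lambda,0,0)$, with parameters in $\Lambda$. To describe them, write $\operatorname{spec}X$ for the non-increasing list of eigenvalues of $X$, and $X_u$ for the compression of $X$ to $u^\perp$.

If $\alpha\ne0$, then $N$ preserves $X-uu^*/(2\alpha)$ and translates $u$ arbitrarily. If $\alpha=0$ and $u\ne0$, then $N$ adds to $X$ an arbitrary Hermitian matrix whose compression to $u^\perp$ is zero. Hence the admissible orbits are
$$\begin{aligned}
\mathcal O_{(\lambda,\alpha)}&=\{(X,u,\alpha):\operatorname{spec}\big(X-uu^*/(2\alpha)\big)=\lambda\},\\
\mathcal O_{(\mu,r)}&=\{(X,u,0):|u|=r,\ \operatorname{spec}X_u=\mu\},\\
\mathcal O_\lambda&=\{(X,0,0):\operatorname{spec}X=\lambda\}.
\end{aligned}\tag{1}$$
Their union is denoted $\mathfrak g^\ddagger$. The Kirillov–Lipsman bijection $\mathfrak g^\ddagger/G\to\widehat G$ is $\mathcal O_x\mapsto\pi_x$.

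**The topology.** Attach to each $x\in\Lambda$ a point $\chi(x)=(\alpha(x),c(x))\in\mathbb R^2$ and a box $B(x)\subset\mathbb R^n$, as follows.

| $x$ | $\alpha(x)$ | $c(x)$ | $y\in B(x)$ means |
|---|---|---|---|
| $(\lambda,\alpha)$, $\alpha>0$ | $\alpha$ | $-2\alpha s(\lambda)$ | $y_1\ge\lambda_1\ge y_2\ge\dots\ge y_n\ge\lambda_n$ |
| $(\lambda,\alpha)$, $\alpha<0$ | $\alpha$ | $-2\alpha s(\lambda)$ | $\lambda_1\ge y_1\ge\lambda_2\ge\dots\ge\lambda_n\ge y_n$ |
| $(\mu,r)$ | $0$ | $r^2$ | $y_1\ge\mu_1\ge y_2\ge\dots\ge\mu_{n-1}\ge y_n$ |
| $\lambda$ | $0$ | $0$ | $y=\lambda$ |

Each $B(x)$ is a product of non-empty closed intervals whose endpoints are integers or infinite. In particular, $\Lambda$ is covered by the sets
$$U_\nu=\{x\in\Lambda:\nu\in B(x)\},\qquad \nu\in P_n .$$
Let $\mathcal T_0$ be the coarsest topology on $\Lambda$ for which $\chi$ is continuous and every $U_\nu$ is open.

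**Theorem 1.** *Let $n\geq 1$. The Fell topology of $\widehat G$ and the quotient topology of $\mathfrak g^\ddagger/G$, transported to $\Lambda$, both equal $\mathcal T_0$. In particular, the Kirillov–Lipsman bijection is a homeomorphism.*

## 3. Two properties determine the topology

**Lemma 2.** *Let $\mathcal T$ be a topology on $\Lambda$ such that*

* **(I)** *$\chi$ is continuous and every $U_\nu$ is open;*
* **(II)** *the sets $C_{\nu,R}=\{x\in U_\nu:|\chi(x)|\le R\}$ are compact for all $\nu\in P_n$ and $R>0$.*

*Then $\mathcal T=\mathcal T_0$.*

*Proof.* We first show that $U_\nu$ is Hausdorff for $\mathcal T_0$.

If $\chi(x)\ne0$, let $\mu_j(x)$ be the integer standing between $y_j$ and $y_{j+1}$ in the table. This defines $\mu(x)\in P_{n-1}$. The pair $(\chi(x),\mu(x))$ determines $x$, because in the first two rows $c(x)$ supplies the one missing entry of $\lambda$.

We claim that the disjoint sets
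$$W_\mu=\{x:\chi(x)\neq0,\ \mu(x)=\mu\}$$
are $\mathcal T_0$-open. If $x\in W_\mu$, then $B(x)$ contains integer points of the form
$$\beta=(\beta_1,\mu_1,\dots,\mu_{n-1}),\qquad\gamma=(\mu_1,\dots,\mu_{n-1},\gamma_n).$$
Every $x'$ in the neighbourhood $U_\beta\cap U_\gamma\cap\{\chi\ne0\}$ of $x$ satisfies $\mu_j=\gamma_j\ge\mu_j(x')\ge\beta_{j+1}=\mu_j$. So $x'\in W_\mu$, which proves the claim.

The only point of $U_\nu$ with $\chi=0$ is $\nu$ itself. Therefore two distinct points of $U_\nu$ either have different values of $\chi$ or lie in different sets $W_\mu$. Thus $U_\nu$ is Hausdorff for $\mathcal T_0$.

By (I) and (II), the identity $(C_{\nu,R},\mathcal T)\to(C_{\nu,R},\mathcal T_0)$ is a continuous bijection from a compact space onto a Hausdorff space, hence a homeomorphism. The two topologies therefore agree on each set $\{x\in U_\nu:|\chi(x)|<R\}$. These sets are open in both topologies and cover $\Lambda$. ∎

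## 4. The dual satisfies (I) and (II)

We use two classical rules [GW, Chapters 8 and 9].

* *Pieri's rule.* $\tau_\nu$ occurs in $\tau_\lambda\otimes\mathcal P_m$ if and only if $\nu_1\ge\lambda_1\ge\dots\ge\nu_n\ge\lambda_n$ and $s(\nu)=s(\lambda)+m$.
* *The branching rule.* $\tau_\mu$ occurs in $\tau_\nu|_{U(n-1)}$ if and only if $\nu_1\ge\mu_1\ge\dots\ge\mu_{n-1}\ge\nu_n$.

In the Lie algebra $\mathfrak n$ of $N$, let $Y_j=(e_j,0)$, $Y_{n+j}=(ie_j,0)$ and $T=(0,1)$. Put $L=-\sum_{j=1}^{2n}Y_j^2$.

**Lemma 3.** *The type $\tau_\nu$ occurs in $\pi_x|_K$ if and only if $x\in U_\nu$. Vectors of this type are smooth for $N$. On them, $T$ acts by $i\alpha(x)$ and $L$ acts by the scalar*
$$E_\nu(x)=c(x)+2s(\nu)\alpha(x)+n|\alpha(x)| .$$

*Proof.* The assertion about $T$ is clear, and so is the case $x\in P_n$.

For $x=(\mu,r)$ we have $\pi_x|_K=\operatorname{Ind}_{U(n-1)}^K\tau_\mu$, so Frobenius reciprocity and the branching rule give the $K$-types. In this model, $(z,t)$ acts as multiplication by the function $A\mapsto e^{-ir\operatorname{Re}(z^*Ae_n)}$. Hence all vectors are smooth for $N$, and $L$ acts by $r^2|Ae_n|^2=r^2$.

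Let $x=(\lambda,\alpha)$ with $\alpha>0$. Polynomials are smooth vectors, and
$$d\sigma_\alpha(Y_j)=\partial_j-\tfrac\alpha2w_j,\qquad d\sigma_\alpha(Y_{n+j})=i\big(\partial_j+\tfrac\alpha2w_j\big).$$
Thus $d\sigma_\alpha(L)=\alpha\sum_j(2w_j\partial_j+1)$, and $L$ acts on $\tau_\lambda\otimes\mathcal P_m$ by $|\alpha|(2m+n)$.

For $\alpha<0$ the same formula holds on $\tau_\lambda\otimes\overline{\mathcal P_m}$. This space contains $\tau_\nu$ if and only if $\tau_\nu\otimes\mathcal P_m$ contains $\tau_\lambda$.

For either sign, Pieri's rule shows that $\tau_\nu$ occurs exactly when $\nu\in B(x)$, and only in the degree $m$ with $|\alpha|m=\alpha(s(\nu)-s(\lambda))$. For this $m$ we have $|\alpha|(2m+n)=E_\nu(x)$. ∎

We need two facts about the spectrum of a $C^*$-algebra, here $C^*(G)$. Let $a$ be an element of the algebra.

* The set $\{\pi:\pi(a)\ne0\}$ is open, by the definition of the hull-kernel topology.
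* For $\varepsilon>0$, the set $\{\pi:\|\pi(a)\|\ge\varepsilon\}$ is compact [Di, Proposition 3.3.7].

Fix $\nu\in P_n$. Let $Q_x$ be the projection onto the $\tau_\nu$-isotypic subspace of $\pi_x$. For $h\in C_c^\infty(N)$, define $a_h\in C_c(G)$ by
$$a_h(A,z,t)=h(z,t)\,(\dim\tau_\nu)\,\overline{\operatorname{tr}\tau_\nu(A)} .$$
Then $\pi_x(a_h)=\pi_x(h)Q_x$, where $\pi_x(h)=\int_Nh(z,t)\pi_x(z,t)\,dz\,dt$. Letting $h$ run through an approximate identity and using Lemma 3, we get
$$x\in U_\nu\iff\pi_x(a_h)\ne0\ \text{ for some }h.\tag{2}$$

**Proof of (I).** Regard $Y\in\mathfrak n$ as a left-invariant vector field. Integration by parts gives $\pi_x(Yh)=-\pi_x(h)\,d\pi_x(Y)$ on smooth vectors. Let $(D,\theta)$ be either $(iT,\alpha)$ or $(L,E_\nu)$. By Lemma 3,
$$\pi_x(a_{Dh})=\theta(x)\,\pi_x(a_h)\qquad\text{for all }x\in\Lambda .$$

For $b\in\mathbb R$, the element $g=(a_{Dh}-b\,a_h)a_h^*$ of $C^*(G)$ therefore satisfies
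$$\pi_x(g)=(\theta(x)-b)\,\pi_x(a_h)\pi_x(a_h)^* .$$
It is self-adjoint, since irreducible representations separate points. Its positive and negative parts $g_\pm$ satisfy
$$\pi_x(g_\pm)\neq0\iff \pi_x(a_h)\ne0\ \text{ and }\ \pm(\theta(x)-b)>0 .$$

Taking the union over $h$ and using (2), we see that both sets $\{x\in U_\nu:\pm(\theta(x)-b)>0\}$ are open in $\widehat G$. Since $b$ is arbitrary, $U_\nu$ is open and $\alpha$ and $E_\nu$ are continuous on it. Hence $c=E_\nu-2s(\nu)\alpha-n|\alpha|$ is continuous on it too. The sets $U_\nu$ cover $\Lambda$, so $\chi$ is continuous. ∎

**Proof of (II).** Let $x\in C_{\nu,R}$, and let $\xi$ be a unit vector in the range of $Q_x$. By Lemma 3, $\sum_j\|d\pi_x(Y_j)\xi\|^2=E_\nu(x)$. Integrating along the one-parameter subgroup through $(z,t)$ and applying Cauchy–Schwarz gives
$$\|\pi_x(z,t)\xi-\xi\|\le\|d\pi_x(z,t)\xi\|\le|z|\,E_\nu(x)^{1/2}+|t|\,|\alpha(x)| .$$

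Both $E_\nu$ and $\alpha$ are bounded on $C_{\nu,R}$. So the right side is at most $\frac12$ on a neighbourhood of the identity of $N$ that does not depend on $x$. Choose $h\ge0$ of integral $1$ supported in this neighbourhood. Then $\|\pi_x(a_h)\xi-\xi\|\le\frac12$, and with (2) we obtain
$$C_{\nu,R}\ \subset\ M:=\{x:\|\pi_x(a_h)\|\ge\tfrac12\}\ \subset\ U_\nu .$$
The set $M$ is compact. By (I), $C_{\nu,R}=M\cap\{|\chi|\le R\}$ is closed in $M$, so it is compact. ∎

## 5. The orbit space satisfies (I) and (II)

For $\ell=(X,u,\alpha)\in\mathfrak g^*$, consider the polynomial
$$p_\ell(\zeta)=\det\begin{pmatrix}\zeta-X&u\\-u^*&2\alpha\end{pmatrix}=\det(\zeta-X)\,\big(2\alpha+u^*(\zeta-X)^{-1}u\big).\tag{3}$$
Its coefficients are continuous in $\ell$. There are three cases.

* If $\alpha\ne0$, then $p_\ell$ is $2\alpha$ times the characteristic polynomial of $X-uu^*/(2\alpha)$. To see this, take the Schur complement of the entry $2\alpha$.
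* If $\alpha=0$ and $u\ne0$, then $p_\ell$ is $|u|^2$ times the characteristic polynomial of $X_u$. To see this, rotate $u$ to $|u|e_n$ and expand.
* If $\alpha=0$ and $u=0$, then $p_\ell=0$.

Comparing with (1) gives two facts.

**(a)** For $x\notin P_n$, we have $\ell\in\mathcal O_x$ if and only if $p_\ell=p_x$, where
$$p_{(\lambda,\alpha)}=2\alpha\prod_{j=1}^n(\zeta-\lambda_j),\qquad p_{(\mu,r)}=r^2\prod_{j=1}^{n-1}(\zeta-\mu_j).$$

**(b)** If $\operatorname{spec}X\in P_n$, then $\ell\in\mathfrak g^\ddagger$ if and only if $p_\ell$ is zero or has no roots outside $\mathbb Z$.

**Lemma 4.** *For every $x\in\Lambda$, we have $\{\operatorname{spec}X:(X,u,\alpha)\in\mathcal O_x\}=B(x)$.*

*Proof.* This is clear for $x\in P_n$. Otherwise put $\alpha=\alpha(x)$, take real numbers $y_1\ge\dots\ge y_n$, and consider the rational function
$$F(\zeta)=p_x(\zeta)\Big/\prod_{j=1}^n(\zeta-y_j).$$
Its zeros and poles in $\mathbb C$ are real, and $F(\infty)=2\alpha$. For large positive $\zeta$, it is positive if $\alpha\ge0$ and negative if $\alpha<0$.

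We may diagonalize $X$ by the action of $K$. By (a) and (3), $y$ therefore belongs to the left side of the lemma if and only if
$$F(\zeta)=2\alpha+\sum_j\frac{|u_j|^2}{\zeta-y_j}\qquad\text{for some }u\in\mathbb C^n .$$
By partial fractions, this is equivalent to the following condition.

> (P) Every pole of $F$ is simple and has positive residue.

On the other hand, $y\in B(x)$ means that the function
$$b\mapsto\#\{j:y_j>b\}-\#\{\text{roots of }p_x\text{ greater than }b\},$$
with roots counted with multiplicity, takes values in $\{0,1\}$ if $\alpha\ge0$, and in $\{0,-1\}$ if $\alpha<0$. This function does not change when common factors of the numerator and denominator of $F$ are cancelled. So $y\in B(x)$ is equivalent to the following condition.

> (Q) The zeros and poles of $F$ on $\mathbb R$ are simple and alternate. The rightmost one, if any, is a pole if $\alpha\ge0$ and a zero if $\alpha<0$.

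Assume (Q). Then $F$ changes sign at every zero and every pole. Following the sign leftwards from $+\infty$, we find that $F$ is positive just to the right of each pole. This gives (P).

Assume (P). If $F$ is constant, (Q) is vacuous. Otherwise the partial fraction expansion shows that $F'<0$ on $\mathbb R$ away from the poles. Hence the zeros are simple. Moving leftwards, $F$ passes from negative to positive at each zero, and from positive to negative at each pole. So zeros and poles alternate, and the sign near $+\infty$ decides which comes first. This gives (Q). ∎

Let $q:\mathfrak g^\ddagger\to\mathfrak g^\ddagger/G=\Lambda$ be the quotient map. It is open, as is every quotient map by a group of homeomorphisms.

**Proof of (I).** By (1),
$$\chi\big(q(X,u,\alpha)\big)=\big(\alpha,\ |u|^2-2\alpha\operatorname{tr}X\big),\tag{4}$$
so $\chi$ is continuous.

A closed box with integer or infinite endpoints contains the integer point $\nu$ as soon as it meets the open cube $\{y:\|y-\nu\|_\infty<1\}$. By Lemma 4, therefore,
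$$U_\nu=q\big(\{(X,u,\alpha)\in\mathfrak g^\ddagger:\|\operatorname{spec}X-\nu\|_\infty<1\}\big).$$
This set is open, because $\operatorname{spec}$ is continuous and $q$ is open. ∎

**Proof of (II).** By Lemma 4, $C_{\nu,R}=q(S)$, where
$$S=\{\ell=(\operatorname{diag}\nu,u,\alpha)\in\mathfrak g^\ddagger:\ |\chi(q(\ell))|\le R\}.$$
By (4), the inequality is a closed condition that bounds both $\alpha$ and $u$.

On triples with $X=\operatorname{diag}\nu$, admissibility is also a closed condition. This follows from (b) and Hurwitz's theorem: a locally uniform limit of polynomials without zeros in the connected open set $\mathbb C\setminus\mathbb Z$ either vanishes identically or has no zeros there.

So $S$ is closed and bounded in $\mathfrak g^*$, and $q(S)$ is compact. ∎

Lemma 2 now applies to both topologies. **This proves Theorem 1.** ∎

## 6. Convergent sequences

We finally recover the explicit description of convergence. Recall that for $x\notin P_n$, the tuple $\mu(x)$ is $(\lambda_1,\dots,\lambda_{n-1})$, $(\lambda_2,\dots,\lambda_n)$ or $\mu$ in the first three rows of the table, respectively.

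**Corollary 5.** *In $\widehat G$, and equally in $\mathfrak g^\ddagger/G$, a sequence $x_k$ converges to $x$ if and only if $\chi(x_k)\to\chi(x)$ and, for all large $k$,*

* *$\lambda\in B(x_k)$, in the case $x=\lambda\in P_n$;*
* *$\mu(x_k)=\mu(x)$, in the case $x\notin P_n$.*

*Proof.* By Theorem 1, $x_k\to x$ means that $\chi(x_k)\to\chi(x)$ and that each integer point of $B(x)$ eventually lies in $B(x_k)$. This settles the case $x\in P_n$. For $x\notin P_n$, the condition is necessary because $W_{\mu(x)}$ is open. We show that it is sufficient.

Suppose $x=(\lambda,\alpha)$. Eventually $x_k=(\lambda^k,\alpha_k)$ with $\alpha_k$ of the same sign as $\alpha$. The integers $s(\lambda^k)=-c(x_k)/(2\alpha_k)$ converge to $s(\lambda)$. Hence $\lambda^k=\lambda$ and $B(x_k)=B(x)$ for large $k$.

Suppose $x=(\mu,r)$, and put $\alpha_k=\alpha(x_k)$. For large $k$, the box $B(x_k)$ equals $B(x)$ if $\alpha_k=0$. Otherwise it is cut out of $B(x)$ by the single inequality $y_n\ge b_k$ (if $\alpha_k>0$) or $y_1\le b_k$ (if $\alpha_k<0$), where
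$$b_k=-\frac{c(x_k)}{2\alpha_k}-s(\mu).$$
Since $c(x_k)\to r^2>0$ and $\alpha_k\to0$, any fixed $y$ satisfies this inequality for large $k$. ∎

For example, let $x_k=(\lambda^k,\alpha_k)$ with $\alpha_k\to0^+$. Either condition in the corollary keeps $\lambda^k_1,\dots,\lambda^k_{n-1}$ bounded. So $c(x_k)\to c(x)$ reads $\alpha_k\lambda_n^k\to-r^2/2$ for $x=(\mu,r)$, and $\alpha_k\lambda^k_n\to0$ for $x\in P_n$. For $\alpha_k\to0^-$, replace $\lambda_n^k$ by $\lambda_1^k$. These are the conditions of [EGL, Theorem 4.4]. The corollary also covers sequences that move between the families or in which $\alpha_k$ changes sign.
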